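\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bits}{\mathrm{bits}}

\begin{document}

\title{ParityPoll: Distributed Cardinality Estimation\\With a Seventh of a Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, to within 2\%, how many bits must be communicated to count the distinct elements held by many machines. Suppose that $k$ sites hold arbitrary sets, share a random oracle, and talk to a coordinator that must estimate the size of the union with relative root mean square error $\eps$. The complexity was known to be $\Theta(\eps^{-2})$ bits per site, and sending the best known mergeable sketch costs $1.98\,\eps^{-2}$ bits. We present ParityPoll, an interactive protocol that uses $0.13529\,\eps^{-2}$ bits per site, up to lower-order terms, once $k\ge\ln^4(1/\eps)$. We prove that every protocol, with any number of rounds and any estimator, needs $(1/(4e\ln2)-o(1))\,\eps^{-2}\approx0.13268\,\eps^{-2}$ bits per site when $k\gg\eps^{-2}$. We also prove that interaction is necessary for this saving: every mergeable sketch, with no assumption on its structure, needs $(1/(4\ln2)-o(1))\,\eps^{-2}\approx0.36\,\eps^{-2}$ bits.
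\end{abstract}

\section{Introduction}

Data sets whose number of distinct elements, or \emph{cardinality}, is of interest are often spread over many machines, with the same element present on an unknown number of them. The standard solution is a mergeable sketch. Each machine summarizes its set, and a coordinator combines the summaries into an estimate for the union.

Since $\Theta(\eps^{-2})$ bits are needed for relative error $\eps$, research on sketches has concentrated on the leading constant, the product of the size and the relative variance. This constant is about $6.5$ for HyperLogLog with 6-bit registers~\cite{FFGM07}. The HyperLogLogLog compression of Karppa and Pagh~\cite{KP22} removes about 40\% of it, and the Fishmonger sketch of Pettie and Wang~\cite{PW21} reaches $1.98$. The known lower bounds of comparable precision apply to restricted families of sketches. They leave open how many bits the task itself requires, and whether exchanging sketches is a good way of solving it.

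\paragraph{Our contribution}
We answer both questions when there are many machines. Measured in units of $\eps^{-2}$ bits per site, as $\eps\to0$, our results are the following.
\begin{itemize}
\item There is a protocol of cost $0.13529$ (Theorem~\ref{thm:upper}). It works on every input and counts the bits sent in both directions. It is more than 14 times cheaper than sending Fishmonger sketches.
\item Every protocol has cost at least $1/(4e\ln2)=0.13268\ldots$ (Theorem~\ref{thm:lower}).
\item Every protocol in which the sites just send one message each has cost at least $1/(4\ln2)=0.36067\ldots$ (Theorem~\ref{thm:sketch}). Hence every mergeable sketch is more than $2.6$ times as expensive as our protocol.
\end{itemize}
The lower bounds assume nothing about the messages or the estimator. To our knowledge, no leading constant for cardinality estimation had been determined to comparable precision over unrestricted algorithms.

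The results have three limitations. The first two constants differ by 2\%, and we do not close this gap. The lower bounds need $k$ to be at least a large multiple of $\eps^{-2}$, whereas the protocol needs only $k\ge\ln^4(1/\eps)$. Finally, the protocol is asymptotic and uses exponential-time decoding, so we report no implementation.

\paragraph{Related work}
Cardinality sketches go back to Flajolet and Martin~\cite{FM85}. Kane, Nelson, and Woodruff~\cite{KNW10} attained optimal space up to a constant factor. Compressed sketches were studied by Lang~\cite{Lang17}, Karppa and Pagh~\cite{KP22}, and Karppa~\cite{Karppa26}. Pettie and Wang~\cite{PW21} proved that $1.98$ is optimal among \emph{linearizable} sketches, and Jiang, Wang, and Yao~\cite{JWY26} showed that a fixed capacity raises this to $2.46$. For a single stream, Pettie, Wang, and Yin~\cite{PWY21} obtained $1.63$ with a non-mergeable sketch.

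The closest work on the distributed problem is by Woodruff and Zhang. They proved a lower bound of $\tilde\Omega(k/\eps^2)$ bits~\cite{WZ12} and then determined the complexity up to a constant factor for all $k$~\cite{WZ14}. Diakonikolas et al.~\cite{DKL25} gave better bounds for inputs with few repeated elements. We take the shape of the hard input from~\cite{WZ12}: the sites hold random subsets of a common set, and some hold one more element. We also take from there the reduction to two parties (see also~\cite{PVZ12}) and the observation that the sites remain independent given the transcript. What is new is that we carry out each step without losing a constant factor, using a Fisher information identity and a new inequality for two-party protocols.

Braverman, Garg, Pankratov, and Weinstein~\cite{BGPW13} found the exact constant for set disjointness. Our inequality follows their method of exhibiting a function that neither party can change on average, and we use the standard direct sum argument of information complexity~\cite{BJKS04,BR14}. Hadar, Liu, Polyanskiy, and Shayevitz~\cite{HLPS19} found the exact constant for two-party correlation estimation.

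Our protocol uses coding with side information~\cite{WZ76}, in the one-shot form of Braverman and Rao~\cite{BR14} and Li and Anantharam~\cite{LA21}. Its estimator is an instance of the Good--Toulmin estimator~\cite{GT56}. Random parities also appear in the linear sketch of Pagh and Stausholm~\cite{PS21}.

\paragraph{Organization}
Section~\ref{sect:prelim} fixes notation and states the results that we quote. Section~\ref{sect:alg} defines the problem, presents the protocol, and analyzes it. Section~\ref{sect:lower} proves the lower bounds.

\section{Preliminaries}
\label{sect:prelim}

We write $[N]=\{1,\ldots,N\}$, $\log=\log_2$, and $\|X\|_2=(\E X^2)^{1/2}$. The indicator of a statement $\varphi$ is $\llbracket\varphi\rrbracket$. Entropy, mutual information $I$, and relative entropy $D$ are measured in nats, while communication is measured in bits. We write $d(p\|q)$ for the relative entropy between two Bernoulli distributions. A \emph{$p$-sample} of a set contains each of its elements independently with probability $p$.

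For $\gamma\in(0,1)$ and $a_0,a_1\ge0$, put $\bar a=(1-\gamma)a_0+\gamma a_1$ and
\[
\Phi_\gamma(a_0,a_1)=(1-\gamma)a_0\ln\frac{a_0}{\bar a}+\gamma a_1\ln\frac{a_1}{\bar a}\,.
\]
This function is continuous, nonnegative, and homogeneous of degree one, and $\Phi_\gamma(0,1)=\gamma\ln(1/\gamma)$. If a bit $V$ equals 1 with probability $\gamma$, and $Z$ has distribution $P_V$, then $I(V;Z)=\sum_z\Phi_\gamma(P_0(z),P_1(z))$.

We use the following standard facts about protocols with prefix-free transcripts.

\begin{lemma}[\cite{BJKS04,BR14}]
\label{lem:standard}
Let $\Pi$ be the transcript of a two-party protocol with private randomness, run on inputs $(X,Y)$. Then $I(\Pi;X\mid Y)+I(\Pi;Y\mid X)\le\E|\Pi|\cdot\ln2$. The probability of a transcript $\tau$ on input $(x,y)$ factors as $a_x(\tau)b_y(\tau)$, and given the inputs and $\tau$, the private random strings of the two parties are independent. In a deterministic multiparty protocol, the inputs that produce a given transcript form a product set.
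\end{lemma}

We also need the van Trees inequality.

\begin{lemma}[\cite{GL95}]
\label{lem:vantrees}
Let $\theta$ have density $\Delta^{-1}\cos^2(\pi(\theta-\theta_0)/(2\Delta))$ on $[\theta_0-\Delta,\theta_0+\Delta]$. Let an observation take finitely many values, with probabilities $P_\theta$ that are positive and smooth in $\theta$, and let $F(\theta)=\E_\theta[-\partial_\theta^2\ln P_\theta]$ be its Fisher information. Then every estimator satisfies
\[
\E(\hat\theta-\theta)^2\ge\frac1{\E F(\theta)+\pi^2/\Delta^2}\,.
\]
\end{lemma}

By Jensen's inequality, the same bound holds if the estimator also sees side information independent of $\theta$, with $F$ averaged over the side information.

\section{The ParityPoll Algorithm}
\label{sect:alg}

\subsection{Problem statement}

There are $k$ sites, and site $i$ holds a set $A_i\subseteq[U]$, where $U\ge4$. A coordinator without input has a private two-way link to each site and must output an estimate $\hat n$ of $n=|A_1\cup\cdots\cup A_k|$. Everyone has access to a shared random string, the random oracle. On each link, the bits sent so far determine who speaks next and whether the conversation is over. A site sees only its own link, and the coordinator sees all of them. Private coins can be taken from the shared string, so we need not treat them separately.

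A protocol has \emph{error} $\eps$ if $\E(\hat n-n)^2\le\eps^2n^2$ for every input. Its \emph{cost} is the maximum over inputs of the expected total number of bits on all links. It is \emph{simultaneous} if each site sends one message and the coordinator sends nothing.

\begin{theorem}
\label{thm:upper}
For all sufficiently small $\eps$ and all $k\ge\ln^4(1/\eps)$, there is a protocol with error $\eps$ and cost at most
\[
k\left(0.13529\,\eps^{-2}+O(\eps^{-1}\log\log U)\right).
\]
\end{theorem}

The idea is as follows. By reading the sets of a few random sites, the coordinator learns nearly all elements that are widely held. Say that it knows $h$ elements. The others are sampled at a rate $s$, and each site reports a random half of its sampled elements. A sampled element is reported an odd number of times with probability $1/2$, however many sites hold it. Counting such elements gives an estimate with variance at most $2(n-h)/s$.

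A site cannot tell which of its elements are known. Almost all communication is therefore spent on known elements, and the cost is proportional to $sh$. The product of cost and variance is largest at $h=n/2$. Two devices make the known elements cheap. The coordinator biases the sample away from them, and a site may choose its random half so that it is easy to describe.

\subsection{Transferring a sample}

Both devices use one primitive. Throughout this section, let
\[
\Lambda=\ln(1/\eps),\quad N=\lceil\eps^{-4}\rceil,\quad \ell=\lceil1/\eps\rceil,\quad \delta=(N+2)2^{-\ell}.
\]
Asymptotic notation refers to $\eps\to0$ and is uniform in $k$, $U$, and the input. The next lemma is a variant of results in~\cite{BR14,LA21}. We prove it because we need its additional properties.

\begin{lemma}
\label{lem:transfer}
Suppose a sender knows a distribution $P$ and a receiver knows a distribution $Q$ of full support, both on the subsets of $[N]$. There is a protocol using two independent shared random strings, the \emph{clocks} and the \emph{fingerprints}, with the following properties.
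\begin{enumerate}
\item The sender obtains $Z\sim P$, which depends only on $P$ and the clocks.
\item For every value of the clocks, the receiver outputs $Z$ with probability at least $1-\delta$.
\item The number of bits is always $O(N)$, and its expectation is at most $(1+\eps)D(P\|Q)/\ln2+O(1/\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The clocks are independent exponential variables $E_z$ of mean 1, one for each subset $z$. Let $Z$ minimize $E_z/P(z)$. Then $Z\sim P$, and the minimum $\tau$ is exponential of mean 1 and independent of $Z$.

The receiver sorts all subsets by $E_y/Q(y)$. Let $J$ be the rank of $Z$. Given $Z=z$ and $\tau$, every other $E_y$ is $\tau P(y)$ plus an exponential variable of mean 1. Hence $y$ precedes $z$ with probability at most $Q(y)\tau P(z)/Q(z)$, and $\E[J\mid Z=z]\le1+P(z)/Q(z)$. Two applications of Jensen's inequality give
\[
\E\log J\le\E\log\frac{P(Z)}{Q(Z)}+\E\log\Big(1+\frac{Q(Z)}{P(Z)}\Big)\le\frac{D(P\|Q)}{\ln2}+1 .
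\]

The fingerprint of each subset is an independent random bit string. In stage $j=1,2,\ldots$ the sender transmits the next $\ell$ bits of the fingerprint of $Z$. The receiver looks for a subset of rank at most $2^{(j-1)\ell}$ that matches all $j\ell$ bits so far. It outputs the first one if there is any, and answers with one bit saying whether to stop. There are at most $(\log J)/\ell+2\le N/\ell+2$ stages. Each costs $\ell+1$ bits and accepts a wrong subset with probability at most $2^{-\ell}$.
\end{proof}

\subsection{The protocol}

Fix the parameters
\[
r=0.7,\quad \beta=0.178,\quad \eta=10^{-6},\quad \nu=\Lambda/\eps^2,\quad g=\lceil\Lambda^{3/2}\rceil .
\]
The first two steps reduce the input to about $\nu$ elements from the universe $[N]$. All random choices are independent unless stated otherwise.

\begin{enumerate}
\item \emph{Scale.} Each element of $[U]$ has $\ell$ shared exponential hash values of mean 1. Each site says whether its set is empty. If it is not, the site sends its $\ell$ coordinatewise minima, rounded to powers of $1+\eps$. If all sets are empty, the output is 0. Otherwise let $G$ be the sum of the $\ell$ minima over all sites. The coordinator rounds $\ell/G$ to a power $n_0$ of $1+\eps$ and sends it to every site.

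\item \emph{Cells.} Using shared randomness, each element of $[U]$ marks each cell in $[N]$ independently with probability $1-\exp(-\nu/(n_0N))$. Let $B_i$ be the set of cells marked by $A_i$, and let $B=\bigcup_iB_i$ and $v=|B|$.

\item \emph{Pilot.} The coordinator picks $g$ sites uniformly with replacement, and they send their sets $B_i$. Let $C$ be the union of these sets. The coordinator sends $h=|C|$ to every site, and everyone computes
\[
s=\frac{2(1+\eta)\big(\max\{\nu-h,0\}+\eta\nu\big)}{\eps^2\nu^2}=\Theta(1/\Lambda).
\]

\item \emph{Sample.} Let $P$ be the distribution of the union of an $rs$-sample of $C$ and an $s$-sample of $[N]\setminus C$. Define $Q_i$ in the same way with $B_i$ in place of $C$. The coordinator transfers $S\sim P$ to each site $i$, which uses $Q_i$ and outputs $S_i$. These $k$ transfers use \emph{the same clocks}, and hence the same $S$, but independent fingerprints.

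\item \emph{Report.} Site $i$ transfers a uniformly random subset $T_i$ of $B_i\cap S_i$ to the coordinator, with fresh clocks and fingerprints. The coordinator's distribution $Q$ is that of the union of a $\beta$-sample of $C\cap S$ and a $(1/N)$-sample of all other cells. For each received cell that lies in $S\setminus C$, the coordinator asks the site whether the cell is in $B_i$. Let $R_i$ be the set of confirmed cells.

\item \emph{Estimate.} The coordinator outputs $\hat n=\hat v\,n_0/\nu$, where
\[
\hat v=h+\frac2s\,\big|\{z: z\text{ lies in an odd number of the sets }R_i\}\big| .
\]
\end{enumerate}

\subsection{Asymptotic argument}

Assume $n\ge1$, and put $\mu=\nu n/n_0$. We call a run \emph{typical} if $|n_0/n-1|\le\eps^{1/4}$ and $|v-\nu|\le3\eps^{1/4}\nu$. This event is decided by the first two steps.

\begin{lemma}
\label{lem:reduction}
A run is atypical with probability $\exp(-\Omega(\eps^{-1/2}))$. Moreover, $\E n_0^4=O(n^4)$ and $\E[(v-\mu)^2\llbracket\mathrm{typical}\rrbracket]=O(\nu)$.
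\end{lemma}

\begin{proof}
Before rounding, $nG$ is a sum of $\ell$ independent exponential variables of mean 1, and rounding changes $n_0$ by a factor $1+O(\eps)$. The Chernoff bound for such sums gives $|n_0/n-1|\le\eps^{1/4}$ except with probability $\exp(-\Omega(\ell\eps^{1/2}))$. The fourth moment of the reciprocal of the sum is $1/((\ell-1)\cdots(\ell-4))$, which bounds $\E n_0^4$.

Given $n_0$, the variable $v$ is binomial with parameters $N$ and $1-e^{-\mu/N}$. If $|n_0/n-1|\le\eps^{1/4}$, its mean is $\mu-O(\mu^2/N)=\mu-O(\Lambda^2)$ and its variance is at most $\mu=O(\nu)$. The remaining claims follow from this and the Chernoff bound.
\end{proof}

\begin{lemma}
\label{lem:variance}
Given any outcome of Steps 1--3, we have $\E(\hat v-v)^2\le2(v-h)/s+o(1)$.
\end{lemma}

\begin{proof}
Let $W=(B\cap S)\setminus C$, which is an $s$-sample of $B\setminus C$. Every $R_i$ is a subset of $W$. For $z\in W$, let $\sigma_z=\prod_i(-1)^{\llbracket z\in R_i\rrbracket}$. Then
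\[
\hat v-v=Y-Z,\qquad\text{where } Y=\frac{|W|}s-(v-h)\text{ and } Z=\frac1s\sum_{z\in W}\sigma_z .
\]

Condition on the clocks of Step 4, which fixes $S$. The sets $R_i$ are now independent. Let $T_i^*$ be the set that site $i$ would select in Step 5 if $S_i=S$. It is a uniform subset of $B_i\cap S$, and $R_i=T_i^*\setminus C$ with probability at least $1-2\delta$. For every nonempty $\chi\subseteq W$,
\[
\Big|\E\prod_{z\in\chi}\sigma_z\Big|=\prod_i\big|\E(-1)^{|R_i\cap\chi|}\big|\le4\delta .
\]
Indeed, some $B_i$ meets $\chi$, and for that site $|T_i^*\cap\chi|$ is odd with probability exactly $1/2$. Note that this bound does not depend on $k$.

Consequently $|\E[Z\mid S]|\le4\delta N/s$ and $\E[Z^2\mid S]\le(|W|+4\delta N^2)/s^2$. Also $|Y|\le N/s$, $\E Y^2\le(v-h)/s$, and $\E|W|=s(v-h)$. Altogether, $\E(Y-Z)^2\le2(v-h)/s+12\delta N^2/s^2$.
\end{proof}

\begin{lemma}
\label{lem:cost}
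Given any typical outcome of Steps 1--2, Steps 3--5 use at most $k(0.135284+o(1))\eps^{-2}$ bits in expectation.
\end{lemma}

\begin{proof}
Step 3 uses $O(g\nu\Lambda+k\Lambda)=O(\Lambda^{7/2}\eps^{-2}+k\Lambda)$ bits, which is $o(k\eps^{-2})$ because $k\ge\Lambda^4$.

Let $a_i=|B_i\cap C|$ and $u_i=|B_i\setminus C|$. A cell held by a fraction $f$ of the sites is missing from $C$ with probability $(1-f)^g$, and $f(1-f)^g\le1/g$. Therefore
\begin{equation}
\label{eq:unknown}
\E\sum_iu_i\le kv/g=o(k\eps^{-2}).
\end{equation}

Now fix $C$. In Step 4, $P$ and $Q_i$ are product distributions that differ only on the symmetric difference of $C$ and $B_i$, so
\[
D(P\|Q_i)=(h-a_i)\,d(rs\|s)+u_i\,d(s\|rs)=(1+o(1))\,s(h-a_i)(r\ln r-r+1)+O(su_i).
\]
In Step 5, the event $S_i\ne S$ contributes $O(\delta N)$ bits. For $S_i=S$, the relative entropy between the distribution of $T_i$ and $Q$ is at most
\[
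|B_i\cap C\cap S|\,d(\tfrac12\|\beta)+|(C\cap S)\setminus B_i|\ln\frac1{1-\beta}+|(B_i\cap S)\setminus C|\ln N+2 .
\]
The three set sizes have expectations $rsa_i$, $rs(h-a_i)$, and $su_i$. The confirmations use $O(\Lambda(su_i+\delta N)+1)$ bits in expectation.

Adding up, each cell of $C\cap B_i$ is charged $s\kappa_1$ nats, and each cell of $C\setminus B_i$ is charged $(1+o(1))s\kappa_0$ nats, where
\begin{align*}
\kappa_1&=-\tfrac r2\ln\big(4\beta(1-\beta)\big)=0.187492\ldots,\\
\kappa_0&=r\ln r-r+1-r\ln(1-\beta)=0.187537\ldots
\end{align*}
Both are below $\kappa=0.18754$. By Lemma~\ref{lem:transfer} and $\Lambda s=O(1)$, link $i$ carries at most $(1+o(1))\kappa sh/\ln2+O(u_i+1/\eps)$ bits in expectation. Since $h\le v\le2\nu$ and $h(\nu-h)\le\nu^2/4$,
\[
sh\le\frac{(1+\eta)(1+8\eta)}{2\eps^2}\,.
\]
The claim follows from~\eqref{eq:unknown} and $\kappa(1+\eta)(1+8\eta)/(2\ln2)<0.135284$.
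\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The numbers in Step 1 are sent as exponents of expected absolute value $O(\eps^{-1}\log U)$. With a standard prefix code for integers, this step takes $O(\eps^{-1}(\Lambda+\log\log U))$ bits per site in expectation. Steps 3--5 never use more than $O(kN\Lambda)$ bits, so atypical runs contribute $o(k)$. Lemma~\ref{lem:cost} now gives the cost.

For the error, note that $\hat n-n=(n_0/\nu)(\hat v-\mu)$. In a typical run $v-h\le\max\{\nu-h,0\}+\eta\nu$, so the bound of Lemma~\ref{lem:variance} is at most $\eps^2\nu^2/(1+\eta)+o(1)$. The bound $O(\nu)$ of Lemma~\ref{lem:reduction} is $o(\eps^2\nu^2)$. By the triangle inequality for $\|\cdot\|_2$, typical runs contribute at most $(1+o(1))\eps^2n^2/(1+\eta)$ to $\E(\hat n-n)^2$. In every run $0\le\hat n\le n_0\eps^{-O(1)}$. By Lemma~\ref{lem:reduction} and the Cauchy--Schwarz inequality, atypical runs contribute $o(\eps^2n^2)$. The sum is below $\eps^2n^2$ for small $\eps$.
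\end{proof}

\section{Lower Bounds}
\label{sect:lower}

We first show that an accurate protocol must sometimes notice a single additional element at a site. We then bound the price of noticing it. In this section $\eta\in(0,1/2)$ is an arbitrary constant, and the constant hidden in $O(\eta)$ is absolute.

\subsection{Accuracy forces detection}

Let $N=\lfloor\eps^{-4}\rfloor\le U$. Fix constants $\gamma\in(0,1)$ and $H\ge2/\eta^2$, and put $h=H/\eps^2$ and $\rho=h/N$. The hard input is drawn as follows.
\begin{enumerate}
\item Draw $\theta$ from the density of Lemma~\ref{lem:vantrees} with $\theta_0=h$ and $\Delta=\eta h$. Put $t=\theta/k$.
\item Let $C$ be a $\rho$-sample of $[N]$, and give each site an independent $\gamma$-sample of $C$.
\item Independently with probability $t$, each site adds a uniformly random element of $[N]$ to its set. We call this element a \emph{stray}.
\end{enumerate}
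For fixed $\theta$, let $w_i$ be the probability that site $i$ has a stray, given $C$, the shared randomness, and the transcripts of all links. Define
\[
p_i(\theta)=\E[w_i\mid\text{site $i$ has a stray}],\qquad
\alpha_i(\theta)=\E[w_i\mid\text{site $i$ has no stray}].
\]

\begin{lemma}
\label{lem:detect}
Let $\eps$ be sufficiently small in terms of $\eta,\gamma,H$, and let $k\ge2h/\eta$. Every protocol with error $\eps$ satisfies $\alpha_i(\theta)\le4h/k$ for all $i$ and $\theta$, and
\[
\frac1k\sum_i\E\,p_i(\theta)\ge\frac{1-O(\eta)}{4H}\,.
\]
\end{lemma}

\begin{proof}
We have $t\le2h/k\le\eta$. Since $\E w_i=t$, we get $\alpha_i\le t/(1-t)\le4h/k$.

\emph{Estimating $\theta$.} Let $M$ be the number of strays, so that $\|M-\theta\|_2\le\sqrt{(1+\eta)h}$. The difference $|C|+M-n$ is nonnegative and at most the sum of two counts. The first counts the elements of $C$ that lie in no site's sample. It is binomial with mean $h(1-\gamma)^k=O(1)$. The second counts the strays that fall in $C$ or on an earlier stray. Given $C$ and $M$, it is dominated by a binomial variable of mean at most $M(|C|+M)/N$. As $h^2/N=O(H^2)$, both counts have second moments bounded independently of $\eps$.

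Hence, for small $\eps$, we have $\|n-|C|-\theta\|_2\le\sqrt{2h}\le\eta\eps h$ and $\|n\|_2\le(2+2\eta)h$. The estimator $\hat\theta=\hat n-|C|$ therefore satisfies $\|\hat\theta-\theta\|_2\le(2+3\eta)\eps h$. Apply Lemma~\ref{lem:vantrees}, with the transcript as the observation and with $C$ and the shared randomness as side information. This gives
\begin{equation}
\label{eq:fisherlow}
\E F(\theta)\ge\frac1{(2+3\eta)^2\eps^2h^2}-\frac{\pi^2}{\eta^2h^2}\ge\frac{1-O(\eta)}{4\eps^2h^2}\,.
\end{equation}

\emph{Computing $F$.} Fix $C$ and the shared randomness. The inputs of the sites are now independent, and each transcript corresponds to a product set $\mathcal R_1\times\cdots\times\mathcal R_k$. Let $f_i^1$ and $f_i^0$ be the probabilities that $A_i\in\mathcal R_i$ with and without a stray. Then
\[
P_\theta=\prod_i\big((1-t)f_i^0+tf_i^1\big),\qquad w_i=\frac{tf_i^1}{(1-t)f_i^0+tf_i^1}\,,
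\]
and differentiating twice gives
\[
-\partial_\theta^2\ln P_\theta=\frac1{k^2}\sum_i\Big(\frac{f_i^1-f_i^0}{(1-t)f_i^0+tf_i^1}\Big)^2=\frac{\sum_i(w_i-t)^2}{\theta^2(1-t)^2}\,.
\]
Because $w_i$ is the conditional probability of a stray, $\E(w_i-t)^2\le\E w_i^2=tp_i$. Thus
\[
F(\theta)\le\frac1{\theta(1-t)^2}\cdot\frac1k\sum_ip_i(\theta).
\]
Combine this with~\eqref{eq:fisherlow}, using $\theta\ge(1-\eta)h$, $t\le\eta$, and $\eps^2h=H$.
\end{proof}

\subsection{The price of detection}

For $b\ge0$ and $c>0$, let $\Psi(b,c)=b\ln(b/c)-b+c$, and put $\Psi(0,0)=0$. This function is nonnegative. Since $\Psi(b,zc)\ge0$, we have
\begin{equation}
\label{eq:fenchel}
\Psi(b,c)\ge b\ln z-(z-1)c\qquad\text{for all }z>0 .
\end{equation}
The following inequality is the core of the lower bound. Its term $(a_1-a_0)(b-c)$ will sum to zero over the transcripts of any protocol, which is why the number of rounds does not matter.

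\begin{lemma}
\label{lem:scalar}
Let $\gamma=1/e$. There is $\Gamma=\Gamma(\eta)\ge1$ such that, for all $a_0,a_1,b\ge0$ and $c>0$,
\[
b\,\Phi_\gamma(a_0,a_1)+(1-\gamma)a_0\Psi(b,c)\ge(1-\eta)\gamma\Big((a_1-a_0)(b-c)+a_1c\,\llbracket a_1>\Gamma a_0\rrbracket\Big).
\]
\end{lemma}

\begin{proof}
If $a_0=0$, the left side is $\gamma a_1b$ and the right side is $(1-\eta)\gamma a_1b$. Otherwise we may assume by homogeneity that $a_0=1$ and $a_1=L$. Let $\mathcal L\ge0$ denote the left side, and define
\[
z(L)=\frac{1-2\gamma+\gamma L}{1-\gamma}>0,\qquad
f(L)=\Phi_\gamma(1,L)+(1-\gamma)\ln z(L)-\gamma(L-1).
\]
Taking $z=z(L)$ in~\eqref{eq:fenchel} gives $\mathcal L\ge bf(L)+\gamma(L-1)(b-c)$.

We claim that $f\ge0$. For $L>0$, direct differentiation gives
\begin{align*}
f'(L)&=\gamma\Big(\ln\frac L{1-\gamma+\gamma L}+\frac1{z(L)}-1\Big),\\
f''(L)&=\gamma(1-\gamma)\,\frac{(1-2\gamma)^2-\gamma(3\gamma-1)L}{L(1-\gamma+\gamma L)(1-2\gamma+\gamma L)^2}\,.
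\end{align*}
The last numerator decreases in $L$, since $3\gamma>1$. At $L=1$ it equals $1-3\gamma+\gamma^2>0$. So $f'$ increases up to some point larger than 1 and decreases afterwards. Moreover $f'(1)=0$, and $f'(L)\to\gamma(\ln(1/\gamma)-1)=0$ as $L\to\infty$. Hence $f'$ is negative on $(0,1)$ and positive on $(1,\infty)$. The claim follows from $f(1)=0$ and continuity at 0.

We conclude that $\mathcal L\ge\max\{0,\gamma(L-1)(b-c)\}$, which proves the lemma for $L\le\Gamma$.

For $L>\Gamma$, take $z=z(0)$ in~\eqref{eq:fenchel} instead. This gives
\[
\mathcal L\ge b\big(\Phi_\gamma(1,L)+(1-\gamma)\ln z(0)\big)+\gamma c .
\]
As $\Phi_\gamma(1,L)/L\to\gamma$, this is at least $(1-\eta)\gamma(Lb+c)$ if $\Gamma$ is large enough. The right side of the lemma is $(1-\eta)\gamma((L-1)b+c)$, which is no larger.
\end{proof}

Consider now the following two-party experiment. Bob holds a $\rho$-sample $C$ of $[N]$, and Alice holds a $\gamma$-sample of $C$, possibly with a stray added. They run a protocol in which Bob may also use private randomness, and Bob then outputs a number $w\in[0,1]$. Let $p$ and $\alpha$ be the expectations of $w$ with and without a stray. Let $p^x$ be its expectation when $x\notin C$ and the stray is $x$. Let $\alpha^x$ be its expectation when $x\notin C$ and there is no stray. The stray lies in $C$ with probability $\rho$, so
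\begin{equation}
\label{eq:average}
p\le\rho+\frac{1-\rho}N\sum_xp^x,\qquad(1-\rho)\alpha^x\le\alpha .
\end{equation}

\begin{lemma}
\label{lem:twoparty}
If $\gamma=1/e$, the expected number of bits exchanged when there is no stray is at least
\[
\frac{(1-\eta)\rho N}{e\ln2}\,(p-\Gamma\alpha-\rho).
\]
\end{lemma}

\begin{proof}
The bound is linear in $p$ and $\alpha$, so we may fix the shared randomness. Let $X,Y\in\{0,1\}^N$ be the indicator vectors of the sets of Alice and Bob when there is no stray. The pairs $(X_x,Y_x)$ are independent. Put $D_x=(X_{<x},Y_{>x})$ and
\[
I_x=I(\Pi;X_x\mid Y_x,D_x)+I(\Pi;Y_x\mid X_x,D_x).
\]
By the chain rule,
\[
I(\Pi;X\mid Y)+I(\Pi;Y\mid X)=\sum_x\big(I(\Pi;X_x\mid Y,X_{<x})+I(\Pi;Y_x\mid X,Y_{>x})\big)\ge\sum_xI_x .
\]
The inequality holds because $Y_{<x}$ is independent of $X_x$ given $(Y_x,D_x)$, and $X_{>x}$ is independent of $Y_x$ given $(X_x,D_x)$. By Lemma~\ref{lem:standard}, it suffices to bound $\sum_xI_x$ from below.

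Fix $x$ and a value of $D_x$. Alice's remaining bits $X_{>x}$ and Bob's remaining bits $Y_{<x}$ are independent, so we can regard them as private randomness. Running the protocol with $(X_x,Y_x)=(\xi,\upsilon)$ then gives transcript $\tau$ with probability $a_\xi(\tau)b_\upsilon(\tau)$. This includes the pair $(1,0)$, which is the experiment with stray $x\notin C$. Let
\[
\rho'=\Pr[Y_x=1\mid X_x=0]\le\rho,\qquad c=\rho'b_1+(1-\rho')b_0 .
\]
We suppress $\tau$ and omit transcripts with $c=0$, which have $b_0=b_1=0$.

Given $Y_x=1$, the bit $X_x$ is 1 with probability $\gamma$. So the first term of $I_x$ equals $\rho\sum_\tau b_1\Phi_\gamma(a_0,a_1)$. The second term is at least
\[
\Pr[X_x=0,Y_x=1]\cdot D(a_0b_1\|a_0c)=\rho(1-\gamma)\sum_\tau a_0\Psi(b_1,c).
\]
Each of $a_0b_1$, $a_1b_1$, $a_0c$, and $a_1c$ is a probability distribution, so $\sum_\tau(a_1-a_0)(b_1-c)=0$. By Lemma~\ref{lem:scalar} and $c\ge(1-\rho)b_0$, the two terms together are at least
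\begin{equation}
\label{eq:hard}
(1-\eta)\gamma\rho(1-\rho)\sum_{\tau:\,a_1>\Gamma a_0}a_1b_0 .
\end{equation}

Bob computes $w$ from the transcript and his own data. When $Y_x=0$, we therefore have $\E[w\llbracket\Pi=\tau\rrbracket]=a_\xi(\tau)\omega(\tau)$ for some $0\le\omega\le b_0$ that does not depend on $\xi$. Clearly
\[
\sum_\tau a_1\omega\le\sum_{\tau:\,a_1>\Gamma a_0}a_1b_0+\Gamma\sum_\tau a_0\omega .
\]
Substituting this in~\eqref{eq:hard} and averaging over $D_x$ gives $I_x\ge(1-\eta)\gamma\rho(1-\rho)(p^x-\Gamma\alpha^x)$. Sum over $x$ and apply~\eqref{eq:average}.
\end{proof}

\subsection{Arbitrary protocols}

\begin{theorem}
\label{thm:lower}
For every $\zeta>0$ there is a constant $K$ such that the following holds for all sufficiently small $\eps$. If $k\ge K\eps^{-2}$ and $U\ge\eps^{-4}$, then every protocol with error $\eps$ has cost at least
\[
\Big(\frac1{4e\ln2}-\zeta\Big)\frac k{\eps^2}\,.
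\]
\end{theorem}

\begin{proof}
Use the hard input with $\gamma=1/e$ and $H=2/\eta^2$, and let $K=8\Gamma H^2/\eta$. Then Lemma~\ref{lem:detect} applies, and $\Gamma\alpha_i+\rho\le\eta/H$ for small $\eps$.

Fix $\theta$ and $i$, and let $\bits_i(\theta)$ be the expected number of bits on link $i$. Let Alice play site $i$. Bob knows $C$, draws the inputs of the other sites privately, and simulates them and the coordinator. He sees all transcripts, so he can output $w_i$. Site $i$ has no stray with probability at least $1-\eta$. Lemma~\ref{lem:twoparty} thus gives
\[
\bits_i(\theta)\ge\frac{(1-\eta)^2h}{e\ln2}\Big(p_i(\theta)-\frac\eta H\Big).
\]
Sum over $i$ and average over $\theta$. By Lemma~\ref{lem:detect} and $h=H/\eps^2$, the expected total is at least $(1-O(\eta))k/(4e\eps^2\ln2)$. The cost of the protocol is at least this average. Take $\eta$ small in terms of $\zeta$.
\end{proof}

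\begin{corollary}
Suppose $\eps\to0$, $k\eps^2\to\infty$, $U\ge\eps^{-4}$, and $\log\log U=o(1/\eps)$. Then the optimal cost is eventually between $0.13268\,k\eps^{-2}$ and $(0.13529+o(1))\,k\eps^{-2}$.
\end{corollary}

\subsection{Mergeable sketches}

A site that receives no feedback does not know how large the union is. Its one message must permit detection at every larger scale, and the prices for the scales add up.

\begin{theorem}
\label{thm:sketch}
For every $\zeta>0$ there is a constant $K$ such that the following holds for all sufficiently small $\eps$. If $k\ge K\eps^{-2}$ and $U\ge\eps^{-4}$, then every simultaneous protocol with error $\eps$ has cost at least
\[
\Big(\frac1{4\ln2}-\zeta\Big)\frac k{\eps^2}\,.
\]
\end{theorem}

\begin{proof}
Fix $q>1$ and an integer $J\ge1$, and let $H=2/\eta^2$. For $0\le j\le J$, put $h_j=q^jH/\eps^2$ and $\rho_j=h_j/N$. Let $C_J$ be a $\rho_J$-sample of $[N]$, and let each $C_{j-1}$ be a $(1/q)$-sample of $C_j$. For $j\ge1$, the pair $(C_j,C_0)$ is distributed as the common set and a site's sample in the hard input with parameters $q^{-j}$ and $q^jH$ in place of $\gamma$ and $H$. We call this input \emph{scale $j$}.

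Fix a site and the shared randomness, and let $\Pi$ be the site's message on the set $C_0$. The sequence $\Pi,C_0,C_1,\ldots,C_J$ is a Markov chain, so
\begin{equation}
\label{eq:scales}
\E|\Pi|\cdot\ln2\ge I(\Pi;C_0)\ge\sum_{j=1}^JI(\Pi;C_{j-1}\mid C_j).
\end{equation}

Fix $j$ and a value of $\theta$ at scale $j$. In a simultaneous protocol, the site's posterior probability of a stray is a function $w(\Pi,C_j)\in[0,1]$ of its own message and the common set. We set $w=0$ where it is undefined. Define $p,\alpha,p^x,\alpha^x$ for this function as in~\eqref{eq:average}.

The bits $V_x=\llbracket x\in C_{j-1}\rrbracket$ are independent given $C_j$. Hence $I(\Pi;C_{j-1}\mid C_j)\ge\sum_xI(\Pi;V_x\mid C_j)$. Condition on $x\in C_j$, which has probability $\rho_j$. Then $V_x=1$ with probability $1/q$, independently of $C_j\setminus\{x\}$. Let $W$ be a bit that equals 1 with probability $w(\Pi,C_j\setminus\{x\})$.

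If $V_x=0$, then $x\notin C_0$, and $W$ has mean $e_0=\alpha^x$. If $V_x=1$, then $x\in C_0$ with probability $q^{1-j}$, and $W$ has mean $e_1\ge q^{1-j}p^x$. By data processing,
\[
I(\Pi;V_x\mid C_j)\ge\rho_j\,I(W;V_x\mid x\in C_j)\ge\rho_j\,\Phi_{1/q}(e_0,e_1).
\]
Recall that $\Phi_{1/q}$ is continuous, homogeneous, and nonnegative, with $\Phi_{1/q}(0,1)=q^{-1}\ln q$. So there is $\Gamma'=\Gamma'(q,\eta)$ such that $\Phi_{1/q}(e_0,e_1)\ge(1-\eta)(q^{-1}\ln q)\,e_1-\Gamma'e_0$ for all $e_0,e_1\ge0$. Summing over $x$ and using~\eqref{eq:average} with $\rho_j\le1/2$, we get
\[
I(\Pi;C_{j-1}\mid C_j)\ge(1-\eta)h_0\ln q\cdot(p-\rho_j)-2\Gamma'h_j\alpha .
\]

Average over the shared randomness, over $\theta$, and over the sites. By Lemma~\ref{lem:detect}, the average of $p$ is at least $(1-O(\eta))/(4q^jH)$, and that of $\alpha$ is at most $4h_j/k$. If $K$ is large and $\eps$ is small in terms of $q$, $J$, and $\eta$, the terms involving $\rho_j$ and $\alpha$ total at most $\eta/(J\eps^2)$. By~\eqref{eq:scales}, the average message length in nats is then at least
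\[
\frac{1-O(\eta)}{4\eps^2}\sum_{j=1}^J\frac{\ln q}{q^j}-\frac\eta{\eps^2}
=\frac1{\eps^2}\Big(\frac{1-O(\eta)}4\cdot\frac{(1-q^{-J})\ln q}{q-1}-\eta\Big).
\]
This is the average length when every site holds a $\rho_0$-sample of $[N]$, so it also bounds the cost per site. Take $q$ close to 1, then $J$ large, and $\eta$ small.
\end{proof}

\begin{corollary}
Consider any sketch for subsets of $[U]$, where $U\ge\eps^{-4}$, such that the size of the union of any number of sets can be estimated with error $\eps$ from their sketches. On some set, its expected size in a prefix-free encoding is at least $(1/(4\ln2)-o(1))\,\eps^{-2}$ bits.
\end{corollary}

\begin{proof}
Sending the sketches is a simultaneous protocol for every $k$, so Theorem~\ref{thm:sketch} applies.
\end{proof}

\end{document}
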